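\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Dist}{{\rm D}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\norm}[1]{{\left\| {#1} \right\|}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the T(1) theorem for fractional Sobolev spaces on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<s<1$, $1<p,q<\infty$ and $sp>d$. By a theorem of Prats and Saksman, a convolution Calder\'on-Zygmund operator of order $s$, truncated to a bounded uniform domain $\Omega\subset\R^d$, is bounded on $F^s_{p,q}(\Omega)$ exactly when it maps the constant $1$ into that space.

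We derive this theorem from one pointwise estimate for a commutator in $\R^d$. No extension operator or intrinsic norm is needed, and uniformity enters only through the porosity of $\partial\Omega$. For kernels of order greater than $s$, the proof works on every bounded open set.
\end{abstract}

\section{Introduction}

This note gives a short proof of the T(1) criterion for truncated singular integrals on the Triebel-Lizorkin spaces $F^s_{p,q}(\Omega)$ with $0<s<1$. The scale contains the fractional Sobolev spaces $W^{s,p}$ (for $q=2$) and the Besov spaces $B^s_{p,p}$ (for $q=p$).

Fix $0<\sigma\le1$. A \emph{convolution Calder\'on-Zygmund operator of order $\sigma$} is an operator $T$ of convolution with a tempered distribution, bounded on $L^2(\R^d)$, such that
$$Tg(x)=\int K(x-y)g(y)\,dy\qquad\mbox{for a.e. }x\notin\supp\, g$$
whenever $g\in L^2$ has compact support, where the kernel satisfies
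\begin{equation}\label{eqKernel}
|K(x)|\le\frac{C_K}{|x|^d},\qquad |K(x-y)-K(x)|\le\frac{C_K|y|^\sigma}{|x|^{d+\sigma}}\qquad\mbox{for }0<2|y|\le|x|.
\end{equation}
Its truncation to an open set $\Omega$ is $T_\Omega f=\chi_\Omega T(\chi_\Omega f)$. The space $F^s_{p,q}(\Omega)$ consists of the restrictions to $\Omega$ of functions in $F^s_{p,q}=F^s_{p,q}(\R^d)$, with the quotient norm.

Motivated by the Beltrami equation, Cruz, Mateu and Orobitg obtained the following criterion.

\begin{theorem*}[see \cite{CMO}]
Suppose that $\Omega\subset\R^d$ is a bounded $C^{1+\varepsilon}$ domain and that the kernel of $T$ is smooth, even and homogeneous. If $0<s\le1$, $d/s<p<\infty$ and $T_\Omega1\in W^{s,p}(\Omega)$, then $T_\Omega$ is bounded on $W^{s,p}(\Omega)$.
\end{theorem*}

For integer smoothness, Prats and Tolsa \cite{PT} treated Lipschitz domains and kernels that need not be even. Di Plinio, Green and Wick \cite{DGW} later reached non-convolution operators and weights by means of wavelets. For fractional smoothness, the result that we reprove is the main theorem of Prats and Saksman.

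\begin{theorem}[{\cite[Theorem 1.1]{PS}}]\label{theoT1}
Let $0<s<1$ and $1<p,q<\infty$ satisfy $sp>d$. For a bounded uniform domain $\Omega\subset\R^d$ and a convolution Calder\'on-Zygmund operator $T$ of order $s$, the following are equivalent:
\begin{enumerate}[i)]
\item $T_\Omega$ is bounded on $F^s_{p,q}(\Omega)$.
\item $T_\Omega1\in F^s_{p,q}(\Omega)$.
\end{enumerate}
\end{theorem}

The proof in \cite{PS} works inside $\Omega$. It establishes an extension theorem and intrinsic descriptions of the norm, and then estimates $T_\Omega$ by duality, using chains and shadows of Whitney cubes. We work in $\R^d$ instead. If $F$ is any extension of $f$ and $G$ is any extension of $T_\Omega1$, then
\begin{equation}\label{eqIdea}
T_\Omega f=H+FG\quad\mbox{on }\Omega,\qquad\mbox{where}\quad H:=T(F\chi_\Omega)-F\,T\chi_\Omega .
\end{equation}
The product $FG$ is harmless, because $F^s_{p,q}$ is an algebra when $sp>d$. The commutator $H$ turns out to be smooth \emph{across} the boundary, so the right-hand side of \eqref{eqIdea} is already the extension that we need.

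\begin{theorem}\label{theoCommutator}
Let $0<s<1$ and $1<p,q<\infty$, let $\Omega\subset\R^d$ be a nonempty bounded open set, and let $T$ be a convolution Calder\'on-Zygmund operator of order $\sigma$. Assume that either
\begin{enumerate}[a)]
\item $\sigma>s$, or
\item $\sigma=s$ and $\partial\Omega$ is porous (see Definition \ref{defPorous}).
\end{enumerate}
If $T_\Omega1\in L^\infty(\Omega)$, then every $F\in F^s_{p,q}$ satisfies
$$\norm{T(F\chi_\Omega)-F\,T\chi_\Omega}_{F^s_{p,q}}\lesssim\big(1+\norm{T_\Omega1}_{L^\infty(\Omega)}\big)\norm{F}_{F^s_{p,q}}.$$
\end{theorem}

Uniform domains have porous boundary, so Theorem \ref{theoT1} is contained in the next statement.

\begin{corollary}\label{coroT1}
Let $sp>d$, and let $\Omega$ and $T$ satisfy a) or b) above. Then $T_\Omega$ is bounded on $F^s_{p,q}(\Omega)$ if and only if $T_\Omega1\in F^s_{p,q}(\Omega)$. In that case its norm is $\lesssim1+\norm{T_\Omega1}_{F^s_{p,q}(\Omega)}$.
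\end{corollary}

Beyond textbook facts, we use only the $L^p$ boundedness of $T$ and the Fefferman-Stein maximal inequality. Nothing is taken from \cite{PS} except definitions.

Several ingredients have precedents. Freezing the value $f(x)$ in order to isolate $T\chi_\Omega$ is the method of Meyer \cite{Meyer}, which \cite{CMO} applies to first differences inside $\Omega$. Subtracting a constant from the symbol of a commutator is familiar from Str\"omberg's proof of the Coifman-Rochberg-Weiss theorem (see \cite{Janson}). Tumanov \cite{Tumanov} proved H\"older estimates for commutators of the Beurling transform on smooth domains, also exploiting translation invariance. Lemma \ref{lemBounded} adapts the doubling-ball argument from the Cotlar inequality of Nazarov, Treil and Volberg \cite{NTV}. The lemmas of Sections \ref{secUniform} and \ref{secSobolev} are classical, and we include their short proofs. What is added here is the reduction to a global commutator and its pointwise estimate, Key Lemma \ref{lemKey}.

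Section \ref{secUniform} contains the geometry, and Section \ref{secSobolev} two norm inequalities in $\R^d$. The theorems are proved in Section \ref{secT1}.

{\bf On notation:} Balls are open, $\fint_A$ is the average over $A$, and $M$ is the non-centered Hardy-Littlewood maximal operator. For a Schwartz function $\rho$ we put $\rho_j(x)=2^{jd}\rho(2^jx)$. Implicit constants may depend on $d,s,p,q,\sigma,C_K,\norm{T}_{L^2\to L^2}$ and, in case b), on the porosity constant.

\section{On uniform domains and porosity}\label{secUniform}

\begin{definition}\label{defPorous}
A set $E\subset\R^d$ is \emph{porous} if there is $c>0$ such that every ball $B(x,r)$ contains a ball of radius $cr$ disjoint from $E$.
\end{definition}

Uniformity is defined in \cite[Section 2]{PS} through a covering of $\Omega$ by closed Whitney cubes $P$, which satisfy $\dist(P,\partial\Omega)\ge C_{\mathcal W}\,\ell(P)$. We need only the following part of that definition. Any two Whitney cubes $Q,S$ are joined by a chain of touching Whitney cubes $P$ with
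$$\ell(P)\ge\varepsilon\min\{\Dist(Q,P),\Dist(P,S)\},\qquad\mbox{where }\Dist(Q,P)=\ell(Q)+\dist(Q,P)+\ell(P).$$
Points of $Q$ and $P$ are at most $\sqrt d\,\Dist(Q,P)$ apart. Taking the union of a chain, we see that any $x,y\in\Omega$ lie in a connected set $\Gamma\subset\Omega$ such that
\begin{equation}\label{eqCigar}
\dist(z,\partial\Omega)\ge c_0\min\{|z-x|,|z-y|\}\qquad\mbox{for all }z\in\Gamma,
\end{equation}
with $c_0=\min\{1,\varepsilon C_{\mathcal W}/\sqrt d\}$. The usual definition by curves contains \eqref{eqCigar} explicitly.

\begin{lemma}\label{lemUniform}
The boundary of a uniform domain is porous.
\end{lemma}

\begin{proof}
Consider a ball $B(w,r)$. If $B(w,r/4)$ misses $\Omega$, it also misses $\partial\Omega$. If $\Omega\subset B(w,3r/4)$, take a ball of radius $r/8$ centered at distance $7r/8$ from $w$. Otherwise there are $x,y\in\Omega$ with $|x-w|<r/4$ and $|y-w|\ge3r/4$. The corresponding set $\Gamma$ contains a point $z$ with $|z-w|=r/2$, and $B(z,c_0r/4)$ misses $\partial\Omega$ by \eqref{eqCigar}.
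\end{proof}

For $j\in\Z$ let $N_j=\{y\in\R^d:\dist(y,\partial\Omega)<2^{-j}\}$. The next lemma is the well-known fact that porous sets have Assouad dimension less than $d$ (see \cite{Luukkainen}).

\begin{lemma}\label{lemThin}
If $\partial\Omega$ is porous, there is $\gamma>0$ such that
\begin{equation}\label{eqThin}
|N_j\cap B(x,2^{-k})|\lesssim2^{-\gamma(j-k)}|B(x,2^{-k})|\qquad\mbox{for all $x\in\R^d$ and all integers $k\le j$.}
\end{equation}
\end{lemma}

\begin{proof}
By porosity, there is an integer $m\ge1$ such that every half-open dyadic cube $Q$ contains a dyadic cube of side $2^{-m}\ell(Q)$ missing $\partial\Omega$. Define $\gamma$ by $2^{-\gamma m}=1-2^{-md}$. By induction on $n$, the dyadic subcubes of $Q$ of side $2^{-nm}\ell(Q)$ that meet $\partial\Omega$ have total measure at most $2^{-\gamma nm}|Q|$. So if $\ell(Q)=2^{-k}$, those of side $2^{-j}$ have total measure $\lesssim2^{-\gamma(j-k)}|Q|$. Their triples cover $N_j\cap B(x,2^{-k})$ when $Q$ runs over the at most $5^d$ dyadic cubes of side $2^{-k}$ that meet $B(x,2^{1-k})$.
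\end{proof}

For an arbitrary open set, \eqref{eqThin} holds trivially with $\gamma=0$.

\section{Fractional Sobolev spaces}\label{secSobolev}

From now on $0<s<1$ and $1<p,q<\infty$. Take $\psi_0\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and let $\psi(\xi)=\psi_0(\xi)-\psi_0(2\xi)$. Let $P_0$ be the Fourier multiplier with symbol $\psi_0$, and $P_k$ the one with symbol $\psi(2^{-k}\xi)$ for $k\ge1$. The Triebel-Lizorkin norm is
$$\norm{F}_{F^s_{p,q}}=\norm{(2^{ks}P_kF)_{k\ge0}}_{L^p(\ell^q)}$$
(see \cite[Section 2.3]{Triebel83}). Since $\norm{P_kF}_{L^p}\le2^{-ks}\norm{F}_{F^s_{p,q}}$, the series $F=\sum_kP_kF$ converges in $L^p$ and almost everywhere, and $\norm{F}_{L^p}\lesssim\norm{F}_{F^s_{p,q}}$. Moreover $P_kF=\vartheta_k*P_kF$, where $\vartheta$ is a Schwartz function with $\widehat\vartheta=1$ on $B(0,2)$.

We use two standard facts about $M$. First, for a Schwartz function $\rho$,
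\begin{equation}\label{eqMaximal}
|\rho_j*g(y)|\lesssim_\rho Mg(x)\qquad\mbox{if }|x-y|\le2^{-j}.
\end{equation}
Second, the Fefferman-Stein inequality \cite{FS} states that
\begin{equation}\label{eqFS}
\norm{(Mg_j)_j}_{L^a(\ell^b)}\lesssim_{a,b}\norm{(g_j)_j}_{L^a(\ell^b)}\qquad\mbox{for }1<a,b<\infty.
\end{equation}

Fix $u=(1+\min\{p,q\})/2$, so that $1<u<\min\{p,q\}$. We always use finite-valued representatives of functions, and define the oscillations
$$\omega_jF(x)=\left(\fint_{B(x,2^{-j})}|F(y)-F(x)|^u\,dy\right)^{1/u},\qquad j\in\Z.$$
Fix also $\phi=\Delta\eta$, where $\eta\in C_c^\infty(B(0,1/10))$ is nonnegative and not identically zero. Then $\int\phi=0$. Also $\widehat\phi(\xi)\ne0$ for $0<|\xi|\le2$, because ${\rm Re}\,\widehat\eta(\xi)=\int\eta(x)\cos(2\pi x\cdot\xi)\,dx>0$ there.

The following inequalities are the easy halves of the characterizations by local means and by differences (see \cite[Chapter 1]{Triebel06}).

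\begin{lemma}\label{lemNorms}
For $H\in L^p$ and $F\in F^s_{p,q}$,
\begin{gather}
\norm{H}_{F^s_{p,q}}\lesssim\norm{H}_{L^p}+\norm{(2^{js}\phi_j*\phi_j*H)_{j\ge1}}_{L^p(\ell^q)},\label{eqMeans}\\
\norm{(2^{js}\omega_jF)_{j\in\Z}}_{L^p(\ell^q)}\lesssim\norm{F}_{F^s_{p,q}}.\label{eqOsc}
\end{gather}
\end{lemma}

\begin{proof}
Define a Schwartz function $\rho$ by $\widehat\rho=\psi/\widehat\phi^{\,2}$. For $j\ge1$ we have $P_jH=\rho_j*\phi_j*\phi_j*H$, so $|P_jH|\lesssim M(\phi_j*\phi_j*H)$. Since $\norm{P_0H}_{L^p}\lesssim\norm{H}_{L^p}$, \eqref{eqMeans} follows from \eqref{eqFS}.

Let $M_ug=M(|g|^u)^{1/u}$. Clearly $\omega_j(P_kF)\le2M_u(P_kF)$. If $k\le j$ and $|x-y|\le2^{-j}$, then \eqref{eqMaximal} gives $|\nabla P_kF(y)|=2^k|(\nabla\vartheta)_k*P_kF(y)|\lesssim2^kM(P_kF)(x)$. Hence $\omega_j(P_kF)\lesssim2^{k-j}M_u(P_kF)$ for $k\le j$. Summing in $k$, we get
$$2^{js}\omega_jF\lesssim\sum_{k\ge0}2^{(j-k)s}\min\{1,2^{k-j}\}\,M_u(2^{ks}P_kF)\qquad\mbox{a.e.}$$
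The sequence $(2^{ns}\min\{1,2^{-n}\})_{n\in\Z}$ is summable. Young's inequality in $\ell^q$ and \eqref{eqFS} in $L^{p/u}(\ell^{q/u})$ now give \eqref{eqOsc}.
\end{proof}

\begin{corollary}\label{coroAlgebra}
If $sp>d$, then $\norm{F}_{L^\infty}\lesssim\norm{F}_{F^s_{p,q}}$ and $\norm{FG}_{F^s_{p,q}}\lesssim\norm{F}_{F^s_{p,q}}\norm{G}_{F^s_{p,q}}$.
\end{corollary}

\begin{proof}
For the first bound, sum $\norm{P_kF}_{L^\infty}\le\norm{\vartheta_k}_{L^{p'}}\norm{P_kF}_{L^p}\lesssim2^{k(d/p-s)}\norm{F}_{F^s_{p,q}}$ over $k$. For the second, $\phi*\phi$ has mean zero and support in $B(0,1)$, so almost everywhere
$$|\phi_j*\phi_j*(FG)|\lesssim\omega_j(FG)\le\norm{F}_{L^\infty}\omega_jG+\norm{G}_{L^\infty}\omega_jF,$$
and Lemma \ref{lemNorms} applies.
\end{proof}

\section{Calder\'on-Zygmund operators}\label{secT1}

In this section $\Omega$ is a nonempty bounded open set, $\chi=\chi_\Omega$, and $T$ has order $\sigma$. Recall that $T$ is a Fourier multiplier with bounded symbol \cite[Chapter I, Theorem 3.18]{SW}, and that it is bounded on $L^p$ for $1<p<\infty$ \cite[Chapter II]{Stein}.

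The hypothesis of Theorem \ref{theoCommutator} controls $T\chi$ only on $\Omega$. The first step is to control it everywhere.

\begin{lemma}\label{lemBounded}
We have $\norm{T\chi}_{L^\infty(\R^d)}\le\norm{T\chi}_{L^\infty(\Omega)}+C$, with $C$ independent of $\Omega$.
\end{lemma}

\begin{proof}
Fix $x\in\R^d$ and $r>0$. For $i\ge0$ put
$$B_i=B(x,2^ir),\qquad\lambda_i=\frac{|\Omega\cap B_i|}{|B_i|},\qquad t_i=\int_{\Omega\setminus B_{i+1}}K(x-z)\,dz.$$
The smoothness of $K$ gives $|T\chi_{\Omega\setminus B_{i+1}}-t_i|\lesssim1$ a.e. on $B_i$. Thus, for any $A\subset B_i$ of positive measure, the Cauchy-Schwarz inequality and the $L^2$ bound for $T$ yield
\begin{equation}\label{eqAverage}
\left|\fint_AT\chi-t_i\right|\lesssim1+\fint_A|T\chi_{\Omega\cap B_{i+1}}|\lesssim1+\left(\frac{|\Omega\cap B_{i+1}|}{|A|}\right)^{1/2}.
\end{equation}

Let $n\ge0$ be the first index with $\lambda_{n+1}<2\lambda_n$. It exists because $0<\lambda_i\le1$ for all large $i$. Then $\lambda_n>0$, and $\lambda_i\le2^{i-n}$ for $i\le n$. The size bound for $K$ therefore gives
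$$|t_0-t_n|\lesssim\sum_{i=1}^{n}\lambda_{i+1}\lesssim1.$$
Apply \eqref{eqAverage} with $i=0$, $A=B_0$, and again with $i=n$, $A=\Omega\cap B_n$. In both cases the last quotient is at most $2^{d+1}$. Hence
$$\left|\fint_{B(x,r)}T\chi-\fint_{\Omega\cap B_n}T\chi\right|\le C.$$
The second average is at most $\norm{T\chi}_{L^\infty(\Omega)}$ in modulus. Lebesgue's differentiation theorem finishes the proof.
\end{proof}

\begin{klemma}\label{lemKey}
Suppose that $T\chi\in L^\infty(\R^d)$ and that \eqref{eqThin} holds with some $\gamma\ge0$. Let $F\in L^p$ and $H=T(F\chi)-F\,T\chi$. Then, for $j\ge1$ and $x\in\R^d$,
$$|\phi_j*\phi_j*H(x)|\lesssim\norm{T\chi}_{L^\infty}\,\omega_jF(x)+M(\omega_jF)(x)+\sum_{k\le j}2^{-(\sigma+\gamma/u')(j-k)}\,\omega_kF(x),$$
where $1/u+1/u'=1$.
\end{klemma}

\begin{proof}
Write $F^x=F-F(x)$. The commutator is unchanged when a constant is subtracted from $F$, so $H=T(F^x\chi)-F^x\,T\chi$. We let one copy of $\phi_j$ act on the kernel and the other on the function:
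\begin{equation}\label{eqSplit}
\phi_j*\phi_j*H(x)=(T\phi_j)*v(x)-\phi_j*\phi_j*(F^x\,T\chi)(x),\qquad v:=\phi_j*(F^x\chi).
\end{equation}
Here we used that $\phi_j*\phi_j*Tg=(T\phi_j)*(\phi_j*g)$ at every point for $g\in L^p$. This is clear for Schwartz functions $g$, and both sides are continuous in $g$ from $L^p$ to the supremum norm.

The last term in \eqref{eqSplit} is $\lesssim\norm{T\chi}_{L^\infty}\,\omega_jF(x)$. It remains to bound the two factors $T\phi_j$ and $v$.

Since the symbol of $T$ is bounded, $\norm{T\phi_j}_{L^\infty}\lesssim\|\widehat{\phi_j}\|_{L^1}\lesssim2^{jd}$. For a.e. $|z|\ge2^{-j}$, the cancellation of $\phi$ and \eqref{eqKernel} give
$$|T\phi_j(z)|=\left|\int\big(K(z-y)-K(z)\big)\phi_j(y)\,dy\right|\lesssim\frac{2^{-j\sigma}}{|z|^{d+\sigma}}.$$
Together, these two bounds say that
\begin{equation}\label{eqTphi}
|T\phi_j|\lesssim\sum_{k\le j}2^{-\sigma(j-k)}\frac{\chi_{B(0,2^{-k})}}{|B(0,2^{-k})|}.
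\end{equation}

To bound $v(y)$, we move the base point from $x$ to $y$:
$$v(y)=\phi_j*(F^y\chi)(y)+\big(F(y)-F(x)\big)\,\phi_j*\chi(y).$$
The function $\phi_j*\chi$ is bounded by $\norm{\phi}_{L^1}$. It vanishes at any $y\notin N_j$, because $\chi$ is then constant on $B(y,2^{-j})$. Therefore
\begin{equation}\label{eqV}
|v(y)|\lesssim\omega_jF(y)+|F(y)-F(x)|\,\chi_{N_j}(y).
\end{equation}

For $k\le j$, we average \eqref{eqV} over $B(x,2^{-k})$ and apply H\"older's inequality and \eqref{eqThin} to the second term:
$$\fint_{B(x,2^{-k})}|v|\lesssim M(\omega_jF)(x)+2^{-\gamma(j-k)/u'}\omega_kF(x).$$
By \eqref{eqTphi}, we bound $|(T\phi_j)*v(x)|$ by multiplying this by $2^{-\sigma(j-k)}$ and summing over $k\le j$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoCommutator}]
Take $\gamma=0$ in case a), and $\gamma>0$ from Lemma \ref{lemThin} in case b). In both cases
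$$\delta:=\sigma-s+\gamma/u'>0.$$
Let $L=1+\norm{T_\Omega1}_{L^\infty(\Omega)}$. By Lemma \ref{lemBounded}, $\norm{T\chi}_{L^\infty}\lesssim L$, and so $\norm{H}_{L^p}\lesssim L\norm{F}_{L^p}$. With $a_k=2^{ks}\omega_kF$, the Key Lemma reads
$$2^{js}|\phi_j*\phi_j*H|\lesssim L\,a_j+Ma_j+\sum_{k\le j}2^{-\delta(j-k)}a_k.$$
Take $L^p(\ell^q)$ norms, using \eqref{eqFS} for the second term and Young's inequality for the third. By \eqref{eqMeans} and \eqref{eqOsc},
$$\norm{H}_{F^s_{p,q}}\lesssim L\norm{F}_{L^p}+L\norm{(a_k)_{k\in\Z}}_{L^p(\ell^q)}\lesssim L\norm{F}_{F^s_{p,q}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroT1} and Theorem \ref{theoT1}]
Since $\Omega$ is bounded, the constant $1$ is the restriction of a function in $C_c^\infty(\R^d)$. So $T_\Omega1\in F^s_{p,q}(\Omega)$ whenever $T_\Omega$ is bounded.

Conversely, let $G\in F^s_{p,q}$ extend $T_\Omega1$ and let $F\in F^s_{p,q}$ extend $f$. By Corollary \ref{coroAlgebra}, $\norm{T_\Omega1}_{L^\infty(\Omega)}\lesssim\norm{G}_{F^s_{p,q}}$. Then \eqref{eqIdea}, Theorem \ref{theoCommutator} and Corollary \ref{coroAlgebra} give
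$$\norm{T_\Omega f}_{F^s_{p,q}(\Omega)}\le\norm{H}_{F^s_{p,q}}+\norm{FG}_{F^s_{p,q}}\lesssim\big(1+\norm{G}_{F^s_{p,q}}\big)\norm{F}_{F^s_{p,q}}.$$
Taking the infimum over $F$ and $G$ proves Corollary \ref{coroT1}. By Lemma \ref{lemUniform}, the hypotheses of Theorem \ref{theoT1} fall under case b), so that theorem follows.
\end{proof}

We close with two comments.

\begin{remark}
The case $\sigma=s$ stated in Theorem \ref{theoT1} is a genuine endpoint for the estimates. In the arXiv version of \cite{PS}, the bound for the term labelled 2.3 in the proof of the Key Lemma uses
$$\int_{{\bf Sh}(Q)}\frac{g(y)}{|x-y|^{d/q}}\,dy\lesssim\norm{g}_{L^{q'}},$$
where ${\bf Sh}(Q)$ contains a neighborhood of $x$ up to a null set. By duality this would require $|x-\cdot|^{-d/q}$ to be in $L^q$ near $x$, which fails by a logarithm. The difficulty disappears when $\sigma>s$. In the proof above, the decay that is missing at $\sigma=s$ comes from the second copy of $\phi_j$, which confines the problematic term in \eqref{eqV} to the thin set $N_j$.
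\end{remark}

\begin{remark}
Theorem \ref{theoCommutator} does not require $sp>d$. Under its hypotheses, $f\mapsto T_\Omega f-f\,T_\Omega1$ is bounded on $F^s_{p,q}(\Omega)$. Hence, for all $0<s<1$ and $1<p,q<\infty$, once $T_\Omega1$ is known to be bounded, $T_\Omega$ is bounded on $F^s_{p,q}(\Omega)$ exactly when $T_\Omega1$ is a pointwise multiplier of that space.
\end{remark}

\end{document}
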